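\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dFWER}{\mathrm{dFWER}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Closed Testing with Control of Directional Errors\\ under Arbitrary Gaussian Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directional error occurs when a parameter is declared nonzero but given the wrong sign. Closed testing controls the probability of rejecting a true hypothesis, but its guarantee does not cover signs. Directional control is known for many closed tests of independent statistics. Under dependence it has remained largely open.

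We give a negative and a positive answer for Gaussian estimates whose covariance matrix is arbitrary and known up to scale, and for closed tests with symmetric convex acceptance regions. If each rejection is given its observed sign, the error rate can be arbitrarily close to one. If a sign is reported only when the restricted estimates under all accepted intersections agree on it, the error rate is at most $\alpha$, with no change to any critical value or rejection. The same principle gives simultaneous bounds on the number of wrong signs and controls the false sign rate. It also yields a step-down max-$t$ procedure that signs every rejection, for every covariance matrix, level and number of degrees of freedom.
\end{abstract}

\section{Introduction}

Few scientists who reject a two-sided hypothesis stop at saying that the effect is nonzero. Consider a trial with three endpoints and estimates $X_j\sim N(\theta_j,1)$. The first two are independent, and the third has correlation $0.7$ with each of them. Suppose that we observe $X=(2,2,2.6)$. At level $0.05$, Holm's procedure rejects $\theta_3=0$ and nothing else, and the report will say that $\theta_3$ is positive.

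The familywise guarantee does not cover this last statement. Moreover, the procedure has retained the hypothesis $\theta_1=\theta_2=0$. Under that hypothesis, the maximum likelihood estimate of $\theta_3$ is
\[
2.6-0.7\,(2+2)=-0.2 .
\]
Thus a retained model points in the opposite direction. Such a reversal cannot occur with independent estimates.

The study of directional errors in stepwise testing goes back to \citet{shaffer}, who proved that a step-down procedure controls them for independent statistics under conditions on their distributions. \citet{finner} extended this to a large class of stepwise and closed tests. His results cover conditionally independent $t$-statistics, closed $F$-tests in orthogonal designs, and some special procedures in the analysis of variance. More recently, \citet{heller} obtained simultaneous bounds on signs by conditioning on the observed directions of independent statistics. For general correlations, \citet{westfall} describe the problem as largely open. They found no excess error in typical applications, but did find some with nearly collinear contrasts.

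One safe solution is to replace $m$ two-sided hypotheses by $2m$ one-sided ones and step down on these \citep{bofinger}. However, a rejection then removes only one member of a pair. With independent statistics the critical value stays of order $\sqrt{2\log m}$, however few questions remain unresolved.

In this paper we keep the two-sided closed test as it is, and change the source of the signs. We show that with probability at least $1-\alpha$, some accepted intersection hypothesis has a restricted estimate that contains \emph{no sign error at all}. Any sign on which all accepted intersections agree can therefore be reported. This holds for every Gaussian covariance and for all local tests with symmetric convex acceptance regions, including weighted Bonferroni, max-$t$, range, sum-of-squares and $F$-tests. The proof generates the data from a Brownian motion that starts at the true mean and sticks to each null hypothesis it meets.

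Section~\ref{sec:setup} gives the setup. Section~\ref{sec:observed} shows that the observed signs can fail with probability close to one. Section~\ref{sec:main} presents the sign rule and its guarantee. Section~\ref{sec:further} treats other error rates and derives the step-down procedure. Section~\ref{sec:discussion} describes what remains open.

\section{Problem Setup}\label{sec:setup}

We observe $Y\sim N(\mu,\sigma^2\Id)$ in a Euclidean space, and an independent scale estimate $S=\sigma U$, where $U>0$ has a known distribution. Known variance corresponds to $U=1$, and the normal linear model to $U^2\sim\chi^2_\nu/\nu$. For unit vectors $v_1,\dots,v_m$, let
\[
\theta_j=\ip{v_j}{\mu},\qquad X_j=\ip{v_j}{Y},\qquad H_j:\theta_j=0 .
\]
The correlation matrix $\Sigma=(\ip{v_i}{v_j})_{i,j}$ is arbitrary. It may be singular, as it is for pairwise comparisons. We write $Z$ for a standard Gaussian vector independent of $U$, and $z_a$ for the upper $a$-quantile of $N(0,1)$.

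For $I\subseteq[m]$, let $L_I$ be the span of $\{v_i:i\in I\}$ and let $\Pi_I$ be the orthogonal projection onto it. The intersection hypothesis $H_I=\bigcap_{i\in I}H_i$ says that $\Pi_I\mu=0$. The \emph{restricted estimate} of $\theta_j$ under $H_I$ is
\[
\widehat\theta_j(I):=X_j-\ip{v_j}{\Pi_IY}.
\]
It equals $X_j-\Sigma_{jI}\Sigma_{II}^{-1}X_I$ when $\Sigma_{II}$ is invertible, and it vanishes for $j\in I$.

Let $\I$ be the family of sets $I$ that contain every $j$ with $v_j\in L_I$. These index the distinct intersection hypotheses. If $\Sigma$ is nonsingular, $\I$ consists of all subsets of $[m]$. A \emph{convex closed test} at level $\alpha$ is a closed test in the sense of \citet{marcus} that proceeds as follows.
\begin{enumerate}
\item For each $I\in\I$, fix a closed convex set $K_I=-K_I\subseteq L_I$ with
\begin{equation}\label{eq:level}
\Pr\{\Pi_IZ/U\in K_I\}\ge1-\alpha .
\end{equation}
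\item Call $I$ \emph{accepted} if $\Pi_IY/S\in K_I$. In particular, the empty set is always accepted.
\item Reject $H_j$ if no accepted set contains $j$.
\end{enumerate}
Holm's procedure, closed weighted Bonferroni procedures and the step-down max-$t$ procedure \citep{wy,rw} are all convex closed tests or conservative shortcuts for them.

\subsection{Error metrics}

Along with its rejections, a procedure reports $D\in\{-1,0,1\}^m$, where $D_j=0$ means that no sign is claimed. A claim $D_j\neq0$ is \emph{false} if $D_j\theta_j\le0$. The directional familywise error rate and the false sign rate are
\begin{align*}
\dFWER&:=\Pr\{\text{a true $H_j$ is rejected, or a false claim is made}\},\\
\mathrm{FSR}&:=\E\left[\frac{\#\,\text{false claims}}{(\#\,\text{claims})\vee1}\right].
\end{align*}

\subsection{Main objective}

We wish to attach signs to an arbitrary convex closed test so that $\dFWER\le\alpha$ for all $\mu$, $\sigma$ and $\Sigma$, using no calibration beyond \eqref{eq:level}.

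We will use the following form of the inequality of \citet{anderson}. If $W_1,W_2$ are centered Gaussian vectors with possibly singular covariances $C_1\preceq C_2$, then for every closed convex set $K=-K$,
\begin{equation}\label{eq:anderson}
\Pr\{W_1\in K\}\ge\Pr\{W_2\in K\}.
\end{equation}

\section{A method based on the observed signs}\label{sec:observed}

The usual practice is to report $D_j=\sign X_j$ whenever $H_j$ is rejected. One might hope that this costs at most a constant factor in the error rate. For closed tests in general it does not.

\begin{theorem}\label{thm:fail}
For all $\alpha,\eta\in(0,1)$, there are a nonsingular $\Sigma$, a mean $\mu$ and a convex closed test at level $\alpha$, with known variance, such that the observed signs of the rejections include a false claim with probability at least $1-\eta$.
\end{theorem}

\begin{proof}
Let $\sigma=1$ and $m=2^d$, and let $u_1,\dots,u_m$ be the points of $\{\pm d^{-1/2}\}^d$. For $\varepsilon\in(0,1)$, put
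\[
v_j=\big(\sqrt{1-\varepsilon^2}\,u_j,\ \varepsilon e_j\big)\in\R^d\times\R^m .
\]
These unit vectors are linearly independent. Hence $\Sigma$ is nonsingular and every $\theta\in\R^m$ arises from some $\mu$. We may write
\[
X_j=\theta_j+\sqrt{1-\varepsilon^2}\,\ip{u_j}{Z'}+\varepsilon Z''_j
\]
with independent standard Gaussian vectors $Z'$ and $Z''$.

For each $I$ with $|I|>d$, choose a unit vector $a_I\in\R^m$ supported on $I$ with $\sum_ja_{I,j}u_j=0$. Then $\ip{a_I}{X}\sim N(\ip{a_I}{\theta},\varepsilon^2)$. Accept a nonempty set $I$ when
\[
\max_{j\in I}|X_j|\le z_{\alpha/(2|I|)}\quad\text{if }|I|\le d,
\qquad
|\ip{a_I}{X}|\le\varepsilon z_{\alpha/2}\quad\text{if }|I|>d .
\]
This is a convex closed test at level $\alpha$.

Fix $\theta\in(0,1)^m$ outside the finitely many hyperplanes $\ip{a_I}{\theta}=0$. As $\varepsilon\to0$, the probability that any set with $|I|>d$ is accepted tends to zero. When no such set is accepted, every $j$ with $X_j<-z_{\alpha/(2d)}$ is rejected and receives the wrong sign. Since $\min_j\ip{u_j}{Z'}=-\|Z'\|_1/\sqrt d$, the lower limit of the error probability is at least
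\[
\Pr\big\{\|Z'\|_1/\sqrt d>1+z_{\alpha/(2d)}\big\}.
\]
This tends to one as $d\to\infty$, because $\|Z'\|_1/d\to\sqrt{2/\pi}$ in probability and $z_{\alpha/(2d)}=O(\sqrt{\log d})$. Choose $d$ large and then $\varepsilon$ small.
\end{proof}

The local tests above were designed to fail, so the theorem is not a verdict on any standard procedure. It does show that a guarantee for the whole class needs a different sign rule.

\section{Using restricted estimates: the signed closure}\label{sec:main}

\subsection{Directional control for arbitrary covariance}

\begin{definition}[Signed closure]
The signed closure of a convex closed test makes the same rejections as that test, and reports
\[
D_j=\begin{cases}
1,&\text{if }\widehat\theta_j(I)>0\text{ for every accepted }I,\\
-1,&\text{if }\widehat\theta_j(I)<0\text{ for every accepted }I,\\
0,&\text{otherwise.}
\end{cases}
\]
\end{definition}

Only rejected hypotheses receive a sign, because $\widehat\theta_j(I)=0$ for $j\in I$. A reported sign always equals $\sign X_j$, because the empty set is accepted. If the estimates are independent, then $\widehat\theta_j(I)=X_j$ for $j\notin I$, and almost surely every rejection is signed. In the example of the introduction, $H_3$ is rejected but its sign is withheld. Had we observed $(1,1,2.6)$, it would have been declared positive.

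Call $I\in\I$ \emph{faithful} if
\[
\widehat\theta_j(I)\,\theta_j>0\qquad\text{for every }j\notin I .
\]
A faithful set contains all true nulls, and its restricted estimate has the correct sign wherever it is nonzero. Which sets are faithful depends on both the data and the parameter.

\begin{theorem}\label{thm:main}
For every convex closed test at level $\alpha$, and all $\mu$, $\sigma$ and $\Sigma$,
\begin{equation}\label{eq:main}
\Pr\{\text{some faithful set is accepted}\}\ge1-\alpha .
\end{equation}
Consequently, the signed closure has $\dFWER\le\alpha$.
\end{theorem}

\begin{proof}
Dividing $Y$, $\mu$ and $S$ by $\sigma$, we may assume that $\sigma=1$. The event in \eqref{eq:main} is determined by $(Y,U)$, so we may construct this pair in any way that gives it the right law.

Lemma~\ref{lem:absorb}, stated after this proof, constructs $Y$ together with a $\sigma$-field $\mathcal G$ and a faithful, $\mathcal G$-measurable set $I^*$. Given $\mathcal G$, the vector $\Pi_{I^*}Y$ is centered Gaussian with covariance at most $\Pi_{I^*}$. Take $U$ independent of this construction. For each $u>0$, the set $uK_I$ is closed, convex and symmetric. Conditioning on $U$ and applying \eqref{eq:anderson}, we find that on the event $\{I^*=I\}$,
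\begin{equation}\label{eq:cond}
\Pr\{\Pi_{I}Y/U\in K_{I}\mid\mathcal G\}\ \ge\ \Pr\{\Pi_IZ/U\in K_I\}.
\end{equation}
The right side is at least $1-\alpha$ by \eqref{eq:level}. Taking expectations proves \eqref{eq:main}.

Now suppose that a faithful set $I$ is accepted. It contains every true null, so none is rejected. If $D_j\ne0$, then $D_j\widehat\theta_j(I)>0$. Hence $j\notin I$, and faithfulness gives $D_j\theta_j>0$.
\end{proof}

It remains to construct the set $I^*$.

\begin{lemma}\label{lem:absorb}
For every $\mu$, there is a probability space carrying a vector $Y\sim N(\mu,\Id)$, a $\sigma$-field $\mathcal G$, a $\mathcal G$-measurable set $I^*\in\I$ and a $\mathcal G$-measurable matrix $C$ such that
\begin{enumerate}
\item[(a)] $I^*$ is almost surely faithful;
\item[(b)] $0\preceq C\preceq\Pi_{I^*}$, and the conditional law of $\Pi_{I^*}Y$ given $\mathcal G$ is $N(0,C)$.
\end{enumerate}
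\end{lemma}

The idea is to add the noise to $\mu$ gradually. A parameter cannot change sign without passing through zero. When it reaches zero we hold it there, and set aside all later noise in its direction. The noise set aside then looks like data from a true intersection hypothesis, except that it has had less time to accumulate.

\begin{proof}
Let $B$ and $B'$ be independent standard Brownian motions on $[0,1]$ in the sample space of $Y$, and let $\mathcal G=\sigma(B)$. We define a continuous process $M$ from $B$, writing
\[
I(t):=\{j:\ip{v_j}{M_t}=0\}.
\]
Set $\tau_0=0$ and $M_0=\mu$. Given $\tau_k<1$, let
\[
M_t=M_{\tau_k}+(\Id-\Pi_{I(\tau_k)})(B_t-B_{\tau_k}),\qquad \tau_k\le t\le\tau_{k+1}.
\]
Here $\tau_{k+1}$ is the first time at which $\ip{v_j}{M_t}=0$ for some $j\notin I(\tau_k)$, or $1$ if there is no such time. The increments on this interval are orthogonal to $v_i$ for all $i\in I(\tau_k)$, so no index ever leaves $I(t)$. Each step that ends before time $1$ adds an index. Thus the construction reaches time $1$ in at most $m+1$ steps.

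The process $I(t)$ is increasing, right-continuous and adapted to $B$, and
\[
M_t=\mu+\int_0^t(\Id-\Pi_{I(s)})\,dB_s .
\]
Define
\[
W_t:=\int_0^t\Pi_{I(s)}\,dB'_s,\qquad Y:=M_1+W_1,\qquad I^*:=I(1),\qquad C:=\int_0^1\Pi_{I(s)}\,ds .
\]
Since $B$ and $B'$ are independent, $M_t-\mu+W_t$ is a continuous martingale with quadratic covariation matrix
\[
\int_0^t\big\{(\Id-\Pi_{I(s)})^2+\Pi_{I(s)}^2\big\}\,ds=t\,\Id .
\]
By L\'evy's characterization it is a standard Brownian motion. Therefore $Y\sim N(\mu,\Id)$.

By the definition of $I^*$, the vector $M_1$ is orthogonal to $L_{I^*}$. This also shows that $I^*\in\I$. On the other hand $W_1\in L_{I^*}$, since $I(s)\subseteq I^*$ for all $s$. Hence
\begin{equation}\label{eq:split}
\Pi_{I^*}Y=W_1,\qquad\widehat\theta_j(I^*)=\ip{v_j}{M_1}\quad\text{for all }j .
\end{equation}

If $j\notin I^*$, the continuous path $t\mapsto\ip{v_j}{M_t}$ never vanishes. It starts at $\theta_j$ and, by \eqref{eq:split}, ends at $\widehat\theta_j(I^*)$. This proves (a).

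Given $\mathcal G$, the integrand of $W_1$ is a fixed step function and $B'$ is still a Brownian motion. So $W_1$ has conditional law $N(0,C)$. Finally, $\Pi_{I(s)}\preceq\Pi_{I^*}$ for every $s$, which gives $C\preceq\Pi_{I^*}$. Together with \eqref{eq:split}, this proves (b).
\end{proof}

The process $M$ is the continuous-time version of the walk that \citet{lovett} use in discrepancy minimization.

The closest statistical results are those of \citet{almohamed} and \citet{cox} on testing linear inequalities. They compare the squared distance from $Y$ to a polyhedron containing $\mu$ with a $\chi^2$ quantile, whose degrees of freedom are the rank of the active constraints. Applied to the closed cone determined by the signs of $\theta$, this gives \eqref{eq:main} in the special case of $\chi^2$ local tests with known variance. Their argument controls the length of the residual, whose direction is confined to a normal cone. In Lemma~\ref{lem:absorb} the residual is a centered Gaussian vector, which is why all symmetric convex regions can be handled.

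\subsection{An explicit shortcut}

The signed closure involves all accepted sets, but a single restricted fit can certify a sign. Write $r_j(A):=\|\Pi_Av_j\|$ for the multiple correlation of $X_j$ with $X_A$.

\begin{proposition}
Let $A$ contain all hypotheses that the closed test does not reject. If
\[
|X_j+\widehat\theta_j(A)|>r_j(A)\,\|\Pi_AY\|,
\]
then the signed closure reports $D_j=\sign X_j$.
\end{proposition}

\begin{proof}
Every accepted $I$ is contained in $A$, so $2\Pi_I-\Pi_A$ is an isometry of $L_A$. By the Cauchy--Schwarz inequality,
\[
\big|X_j+\widehat\theta_j(A)-2\widehat\theta_j(I)\big|
=\big|\ip{\Pi_Av_j}{(2\Pi_I-\Pi_A)\Pi_AY}\big|
\le r_j(A)\,\|\Pi_AY\| .
\]
Thus $\widehat\theta_j(I)$ has the sign of $X_j+\widehat\theta_j(A)$ for every accepted $I$, including $I=\varnothing$.
\end{proof}

This calculation is a form of the extreme bounds for restricted least squares \citep{leamer}.

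\section{Other error rates and a step-down procedure}\label{sec:further}

\subsection{Simultaneous bounds on the number of wrong signs}

\citet{goeman} use closed testing to bound the number of true nulls in all subsets at once. For a vector of claims $d\in\{-1,0,1\}^m$, define
\[
V(d):=\#\{j:d_j\ne0,\ d_j\theta_j\le0\},\qquad
\widehat V_I(d):=\#\{j:d_j\ne0,\ d_j\widehat\theta_j(I)\le0\}.
\]

\begin{corollary}\label{cor:count}
For every convex closed test at level $\alpha$, with probability at least $1-\alpha$,
\[
V(d)\le\max_{I\text{ accepted}}\widehat V_I(d)\qquad\text{for all }d\in\{-1,0,1\}^m .
\]
\end{corollary}

\begin{proof}
If $I$ is faithful, then $d_j\widehat\theta_j(I)>0$ implies $d_j\theta_j>0$. Hence $V(d)\le\widehat V_I(d)$ for all $d$. Now apply \eqref{eq:main}.
\end{proof}

\subsection{Control of the false sign rate}

\citet{xu} extend closure to the false discovery rate by replacing local tests with e-values. For each $I\in\I$, let $\psi_I:L_I\to[0,\infty)$ be an even function with closed convex sublevel sets and $\E\psi_I(\Pi_IZ/U)\le1$. Put $e_I=\psi_I(\Pi_IY/S)$.

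\begin{corollary}
Any procedure whose claims $D$ satisfy
\[
\frac{\widehat V_I(D)}{\#\{j:D_j\ne0\}\vee1}\le\alpha e_I\qquad\text{for all }I\in\I
\]
has $\mathrm{FSR}\le\alpha$.
\end{corollary}

\begin{proof}
Use the construction in the proof of Theorem~\ref{thm:main}. Inequality \eqref{eq:cond} holds with $\{\psi_I\le t\}$ in place of $K_I$. Integrating the complementary probabilities over $t>0$ gives $\E[e_{I^*}\mid\mathcal G]\le1$. As in Corollary~\ref{cor:count}, $V(D)\le\widehat V_{I^*}(D)$. The proportion of false claims is therefore at most $\alpha e_{I^*}$.
\end{proof}

\subsection{A step-down procedure that signs every rejection}

The signed closure may reject a hypothesis and withhold its sign. We can avoid this by choosing local tests that keep each restricted estimate close to the unrestricted one. For $R\subseteq[m]$, let
\[
\kappa(R):=\text{the $(1-\alpha)$-quantile of }\ \max_{1\le j\le m}\frac{|\ip{v_j}{\Pi_RZ}|}{U}.
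\]
The usual step-down max-$t$ constant takes this maximum over $j\in R$ only. Here a statistic outside $R$ is replaced by its regression on those in $R$.

\begin{definition}[Projected step-down procedure]
Start with $R=[m]$. Remove from $R$ every $j$ with $|X_j|>S\kappa(R)$, reject $H_j$, and report $D_j=\sign X_j$. Repeat with the new $R$ until nothing is removed.
\end{definition}

The procedure needs at most $m$ quantiles. Its first step is the single-step max-$t$ test, so it makes every claim that this test makes.

\begin{theorem}\label{thm:step}
The projected step-down procedure has $\dFWER\le\alpha$ for all $\mu$, $\sigma$ and $\Sigma$.
\end{theorem}

\begin{proof}
If $I\subseteq R$, then $\Pi_I\preceq\Pi_R$, and \eqref{eq:anderson} gives $\kappa(I)\le\kappa(R)$. The sets
\[
K_I=\big\{w\in L_I:\max_{j\le m}|\ip{v_j}{w}|\le\kappa(I)\big\}
\]
define a convex closed test at level $\alpha$. By Theorem~\ref{thm:main}, with probability at least $1-\alpha$ there is a faithful $I$ with
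\begin{equation}\label{eq:close}
|X_j-\widehat\theta_j(I)|\le S\kappa(I)\qquad\text{for all }j .
\end{equation}
On this event $|X_i|\le S\kappa(I)$ for all $i\in I$. By monotonicity of $\kappa$ and induction, $I\subseteq R$ at every step. Hence every removed $j$ lies outside $I$ and has $|X_j|>S\kappa(I)$. By \eqref{eq:close}, $X_j$ has the sign of $\widehat\theta_j(I)$, which is the sign of $\theta_j$.
\end{proof}

If each $\Pi_Rv_j$ lies in the convex hull of $\{\pm v_i:i\in R\}$, the extra terms in $\kappa(R)$ are redundant, and we recover the usual constant. This happens, for example, under a common correlation $\rho\ge0$. In general, the cost is governed by the multiple correlations.

\begin{proposition}
Suppose that $\sigma$ is known, $\alpha\le0.15$ and $R\ne\varnothing$. Then
\[
\kappa(R)\le z_{\alpha/(2m_R)},\qquad\text{where}\qquad
m_R:=\sum_{j=1}^mr_j(R)^2\le\lambda_{\max}(\Sigma)\,|R| .
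\]
\end{proposition}

\begin{proof}
Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. Since $\phi(x)\ge x\bar\Phi(x)$, the function $x^2\bar\Phi(x)$ is nonincreasing for $x\ge\sqrt2$. Put $c=z_{\alpha/(2m_R)}$. As $m_R\ge1$, we have $c\ge z_{0.075}>\sqrt2$. Hence $\bar\Phi(c/r)\le r^2\bar\Phi(c)$ for $0<r\le1$.

The variable $\ip{v_j}{\Pi_RZ}$ has standard deviation $r_j(R)\le1$, so the union bound gives
\[
\Pr\Big\{\max_j|\ip{v_j}{\Pi_RZ}|>c\Big\}\le2m_R\bar\Phi(c)=\alpha .
\]
Finally, $m_R=\operatorname{tr}(\Pi_R\sum_jv_jv_j^\top)$. The matrix $\sum_jv_jv_j^\top$ has the same nonzero eigenvalues as $\Sigma$, and $\Pi_R$ has rank at most $|R|$.
\end{proof}

Thus, when $\lambda_{\max}(\Sigma)$ is bounded, the critical value is bounded in terms of the number of unresolved hypotheses, whatever the value of $m$. Stepping down on $2m$ one-sided hypotheses does not have this property.

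\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:fail} and~\ref{thm:main} answer the directional question for convex closed tests of Gaussian means as a class. The observed signs carry no general guarantee. The signs shared by all accepted restricted estimates carry the full guarantee, at the original level and critical values.

We have not decided whether each classical procedure, such as the Tukey--Welsch multiple range test, controls directional errors when all of its observed signs are reported. Nor do we claim that the signed closure reports as many signs as possible. When many correlated hypotheses are retained, there are many restricted estimates, and it may withhold many signs. The projected step-down procedure avoids this by paying in its critical values.

Two assumptions are essential to our proofs. The covariance must be known up to scale, because it defines the restricted estimates. The acceptance regions must satisfy \eqref{eq:anderson}, and we obtain this from convexity. The regions behind the Simes, Hochberg and Hommel procedures are not convex, so our theorems do not apply to them. Lemma~\ref{lem:absorb} does not involve the local tests, however. It extends Theorem~\ref{thm:main} to any local test that keeps its level when the null covariance $\Pi_I$ is replaced by an arbitrary $C\preceq\Pi_I$.

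\end{document}
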